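\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qd}{{[1]}}
\newcommand{\dip}{\upsilon}
\newcommand{\CHdom}{\mathcal{D}}
\newcommand{\Ban}{\mathcal{B}}

\numberwithin{equation}{section}

\begin{document}

\title[A direct construction of the Camassa--Holm flow]{A direct construction of the conservative Camassa--Holm flow with step-like initial data}
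\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckhardt and Kostenko showed that a linear evolution of spectral measures produces global conservative solutions of the two-component Camassa--Holm system for irregular initial data that decay at one end of the line and are only bounded in the mean at the other. We give a short proof of this theorem. The solution is obtained from a quadratic ordinary differential equation for the Hamiltonian of a canonical system, and the evolution of the spectral measure is read off from a Lax pair. No inverse problem has to be solved and no approximation by multi-peakons is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\begin{align}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
\end{align}
is an integrable model for shallow water waves~\cite{FF,CH} whose smooth solutions may break in finite time~\cite{CE}. They can be continued if one keeps track of their energy with a measure $\mu$. This leads to the {\em conservative solutions} of Bressan and Constantin~\cite{BC} and of Holden and Raynaud~\cite{HR}, which solve
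\begin{align}\label{eqnCH}
\begin{split}
 u_t+uu_x+P_x&=0,\\
 \mu_t+(u\mu)_x&=(u^3-2Pu)_x,
\end{split}
\qquad\qquad P=\frac14\,\E^{-|\cdot|}\ast(u^2+\mu),
\end{align}
in a weak sense. Eckhardt and Kostenko~\cite{EK} call~\eqref{eqnCH} the {\em two-component Camassa--Holm system} and study it in the following phase space.

\begin{definition}\label{defD}
Let $u\in H^1_\loc(\R)$ be real-valued and let $\mu$ be a Borel measure on $\R$ such that $\dip=\mu-(u^2+u'^2)dx$ is a positive measure. Put
\begin{align}\label{eqnvnuQ}
 v&=u+u', & \nu&=v^2dx+\dip=\mu+(u^2)'dx, & Q(x)&=\E^x\int_x^\infty\E^{-s}d\nu(s).
\end{align}
The pair $(u,\mu)$ belongs to $\CHdom$ if
\begin{align}\label{eqnD}
 \int_{-\infty}^0\E^{-s}d\mu(s)&<\infty, & \limsup_{x\to\infty}Q(x)&<\infty.
\end{align}
A sequence $(u_k,\mu_k)$ converges to $(u,\mu)$ in $\CHdom$ if $u_k\to u$ pointwise and
\begin{align}\label{eqnConv}
 \int_{-\infty}^x\E^{-s}d\mu_k(s)\to\int_{-\infty}^x\E^{-s}d\mu(s)\quad\text{for almost all }x\in\R.
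\end{align}
\end{definition}

Each pair in $\CHdom$ has a spectral measure $\rho$, which comes from the isospectral problem
\begin{align}\label{eqnISP}
 -f''+\frac14f=z\,\omega f+z^2\dip f,\qquad \omega=u-u''.
\end{align}
The conservative Camassa--Holm flow $\Phi$ is defined in~\cite{EK} by letting $\Phi^t(u,\mu)$ be the pair in $\CHdom$ with spectral measure
\begin{align}\label{eqnEvo}
 \E^{-\frac{t}{2\lambda}}d\rho(\lambda).
\end{align}
The main result of that article, \cite[Theorem~5.4]{EK}, says that every integral curve of $\Phi$ is a global conservative solution of~\eqref{eqnCH}. It extends earlier work on multi-peakons~\cite{BSS,EK14} and on decaying data~\cite{E17}; see~\cite{CEK} for subsequent work on solutions with infinitely many peakons.

The proof in~\cite{EK} is the only one we know of. It rests on the solution of the inverse problem for generalized indefinite strings and its continuity~\cite{EK16}, on a criterion for a spectral gap derived from bounds for integral operators~\cite{DSpec}, and on the integration of the conservative multi-peakon flow~\cite{EK14}. A general solution is then approximated by multi-peakons, and a trace formula controls the passage to the limit.

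Our aim is to prove the same theorem, including the fact that $\Phi$ is well-defined, without these tools. We describe a pair $(u,\mu)$ by the three entries $\alpha$, $\beta$, $\gamma$ of the Hamiltonian of a canonical system and let them evolve by
\begin{align}\label{eqnODE}
 \alpha_t&=a\beta, & \beta_t&=\frac{a\gamma-q\alpha}{2}, & \gamma_t&=-q\beta,
\end{align}
where $a(\xi)=\int_0^\xi\alpha$ and $q(\xi)=\int_\xi^\infty\gamma$. This is an ordinary differential equation in a weighted space of bounded functions, so Picard's theorem solves it locally. Its Lax pair gives~\eqref{eqnEvo}. In particular, the spectral gap around zero is preserved, which bounds $aq$ and makes the solution global. Finally, two one-line conservation laws of~\eqref{eqnODE} turn into the two equations in~\eqref{eqnCH}.

Apart from textbook analysis, we use only the two classical facts in Theorem~\ref{thmClassical}: Weyl's limit point theorem and de Branges' uniqueness theorem. The latter plays no part in constructing the solution or in finding its spectral measure. It only ensures that~\eqref{eqnEvo} singles out one pair, as the definition of $\Phi$ requires. The further results of~\cite{EK} on dependence on the initial data and on discrete spectra are not treated here.

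Several ingredients have a history. Solving a Lagrangian differential equation in a Banach space and pushing the result forward is the method of~\cite{BC,HR,GHR}. Closest to our approach is the work of Eckhardt and Grunert~\cite{EG}, who identified Lagrangian coordinates as a reparametrization of the isospectral problem and found a zero curvature form of the Lagrangian equations for finite energy data. The first order system~\eqref{eqnSysEuler} below is the one of~\cite{E17,EK}, written in the variable $x$, and the use of the spectral gap as an a priori bound is also taken from~\cite{EK}. Up to scaling, \eqref{eqnODE} and its Lax pair are the coupled dispersionless system of Konno, Oono and Kakuhata~\cite{KO,KK}; related reciprocal transformations for smooth solutions appear in~\cite{CLZ,AGZ}. Gap estimates of the type in Proposition~\ref{propGap} go back to Kac and Krein~\cite{KacKrein}. For canonical systems see~\cite{RW} and~\cite{RS}; comparison arguments for Pr\"ufer and Riccati equations were used for this purpose by Remling and Scarbrough. What we add is that~\eqref{eqnODE}, with the boundary conditions $a(0)=q(\infty)=0$, realizes the evolution~\eqref{eqnEvo} on all of $\CHdom$, and that this can be checked directly.

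The article is organized as follows. Section~\ref{secSpace} describes $\CHdom$ in terms of Hamiltonians, and Section~\ref{secSP} contains the spectral theory that we need. We solve~\eqref{eqnODE} in Section~\ref{secLag} and prove the main result, Theorem~\ref{thmMain}, in Section~\ref{secCCH}.

\subsection*{Notation}
Borel measures are finite on compact sets. An integral $\int_{x_1}^{x_2}$ with respect to a measure includes the left endpoint and excludes the right one. The push-forward of a measure under a map $y$ is indicated by $y_\#$. A {\em Herglotz--Nevanlinna function} is an analytic function $h$ on $\C\setminus\R$ with $h(\bar z)=\overline{h(z)}$ and $\im h(z)\geq0$ for $\im z>0$. It has a unique representation
\begin{align}\label{eqnHN}
 h(z)=c_1z+c_2+\int_\R\biggl(\frac{1}{\lambda-z}-\frac{\lambda}{1+\lambda^2}\biggr)d\tau(\lambda)
\end{align}
with $c_1\geq0$, $c_2\in\R$ and a positive measure $\tau$, which we call the measure of $h$.

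\section{The phase space}\label{secSpace}

Let $(u,\mu)$ belong to $\CHdom$. Since $\nu\leq2\mu$, the conditions~\eqref{eqnD} show that $\E^{-x}d\nu$ is a finite measure and that
\begin{align}
 E(u,\mu)=\sup_{x\in\R}Q(x)^{1/2}
\end{align}
is finite. We associate with the pair the non-negative matrix measure
\begin{align}\label{eqnM}
 dM=\begin{pmatrix}\E^{-x}d\nu& v\,dx\\ v\,dx&\E^xdx\end{pmatrix}.
\end{align}
It determines $(u,\mu)$, because two functions with the same $v$ differ by a multiple of $\E^{-x}$, which is excluded by~\eqref{eqnD}.

A {\em Hamiltonian} is a Borel function
\begin{align}\label{eqnH}
 H=\begin{pmatrix}\gamma&\beta\\ \beta&\alpha\end{pmatrix}
\end{align}
on $(0,\infty)$ whose values are non-zero, non-negative real matrices, which is integrable on bounded intervals and satisfies $\int_0^\infty\tr H=\infty$. We write
\begin{align}
 a(\xi)&=\int_0^\xi\alpha, & q(\xi)&=\int_\xi^\infty\gamma, & E(H)&=\sup_{\xi>0}\bigl(a(\xi)q(\xi)\bigr)^{1/2}.
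\end{align}
Whenever $H\geq0$ and both $q(0)$ and $E=E(H)$ are finite, integration by parts gives
\begin{align}\label{eqnHardy}
 \int_0^\xi a^2\gamma&\leq2\int_0^\xi aq\alpha\leq2E^2a(\xi), & \int_\xi^\infty q^2\alpha&\leq2\int_\xi^\infty aq\gamma\leq2E^2q(\xi).
\end{align}
As $\beta^2\leq\alpha\gamma$, the Cauchy--Schwarz inequality then yields
\begin{align}\label{eqnBeta}
 \int_0^\xi a|\beta|&\leq\sqrt2E\,a(\xi), & \int_\xi^\infty q|\beta|&\leq\sqrt2E\,q(\xi).
\end{align}

We call a Hamiltonian {\em admissible} if $q(0)$ and $E(H)$ are finite, $a(\xi)>0$ for $\xi>0$ and $a(\infty)=\infty$. In this case
\begin{align}
 y=\log a
\end{align}
is a continuous non-decreasing map of $(0,\infty)$ onto $\R$. Each level set $\{y=x\}$ is a compact interval, whose left endpoint we denote by $\xi_-(x)$. Only countably many level sets are longer than a point, and on each of them $\alpha$, and hence $\beta$, vanishes almost everywhere. We say that $H$ {\em represents} the pair $(u,\mu)$ in $\CHdom$ if
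\begin{align}\label{eqnRep}
 y_\#(H\,d\xi)=dM.
\end{align}

\begin{lemma}\label{lemEuler}
Every admissible Hamiltonian $H$ represents exactly one pair $(u,\mu)$ in $\CHdom$. One has $E(u,\mu)=E(H)$ and $|u|\leq\sqrt2E(H)$, as well as
\begin{gather}
 \label{eqnuQ} u(y(\xi))=\frac{1}{a(\xi)}\int_0^\xi a\beta,\qquad\qquad (Q\circ y)\,\alpha=aq\,\alpha\quad\text{almost everywhere},\\
 \label{eqnEnergy} \int_{-\infty}^x\E^{-s}d\nu(s)=\int_{-\infty}^x\E^{-s}d\mu(s)+\E^{-x}u(x)^2+\int_{-\infty}^x\E^{-s}u(s)^2ds.
\end{gather}
\end{lemma}

\begin{proof}
The matrix measure $y_\#(H\,d\xi)$ is non-negative, and its lower right entry is $\E^xdx$ since $a(\xi_-(x))=\E^x$. Its off-diagonal entry therefore vanishes on Lebesgue null sets. So it has the form~\eqref{eqnM} with some function $v$ and some measure $\nu$, where $\nu\geq v^2dx$ by non-negativity and $\int_\R\E^{-s}d\nu=q(0)$. Define
\begin{align}\label{eqnuv}
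 u(x)&=\E^{-x}\int_{-\infty}^x\E^sv(s)ds=\E^{-x}\int_{\{y<x\}}a\beta, & \mu&=\nu-(u^2)'dx.
\end{align}
Then $u\in H^1_\loc(\R)$, $u+u'=v$ and $\dip=\nu-v^2dx\geq0$. By the Cauchy--Schwarz inequality, $\E^{-x}u(x)^2\leq\frac13\int_{-\infty}^x\E^{-s}d\nu$, which tends to zero as $x\to-\infty$. An integration by parts now gives~\eqref{eqnEnergy} and with it the first condition in~\eqref{eqnD}. Next, $Q(x)$ is the value of $aq$ at $\xi_-(x)$, and $aq$ is non-increasing on each level set of $y$. Hence $\sup Q=\sup aq$ and the pair belongs to $\CHdom$. The identities~\eqref{eqnuQ} hold because $\alpha$ and $\beta$ vanish almost everywhere on level sets, and the bound on $u$ follows from~\eqref{eqnBeta}.
\end{proof}

Let $\Ban$ be the Banach space of real symmetric Borel functions~\eqref{eqnH}, not necessarily non-negative, with finite norm
\begin{align}
 \|H\|=\sup_{\xi>0}\,\max\bigl\{|\alpha(\xi)|,\,(1+\xi)|\beta(\xi)|,\,(1+\xi)^2|\gamma(\xi)|\bigr\}.
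\end{align}

\begin{lemma}\label{lemLagrange}
Every pair in $\CHdom$ is represented by an admissible Hamiltonian in $\Ban$.
\end{lemma}

\begin{proof}
The measure $d\varsigma=\E^xdx+(1+\E^x)^2\E^{-x}d\nu$ is finite near $-\infty$, positive on open intervals and has infinite mass. Thus the non-decreasing function
\begin{align*}
 \tilde y(\xi)=\sup\{x\in\R\,|\,\varsigma((-\infty,x))\leq\xi\},\quad\xi>0,
\end{align*}
pushes Lebesgue measure forward to $\varsigma$. Set $H=\frac{dM}{d\varsigma}\circ\tilde y$, so that $\tilde y_\#(H\,d\xi)=dM$. The number $a(\xi)$ lies between the integrals of $\alpha$ over $\{\tilde y<\tilde y(\xi)\}$ and $\{\tilde y\leq\tilde y(\xi)\}$, both of which equal $\E^{\tilde y(\xi)}$. Therefore $\tilde y=\log a$. With a suitable version of the density, we have
\begin{align*}
 H&\geq0, & \alpha+(1+a)^2\gamma&=1
\end{align*}
everywhere. Moreover, $q(0)=\int_\R\E^{-s}d\nu$ and $aq\leq Q\circ\tilde y$, so $H$ is admissible and represents the pair. Integrating the last identity and using~\eqref{eqnHardy} gives $\xi\leq a+2q(0)+4E(H)^2a$. Hence $1+\xi\leq C(1+a)$ for some $C\geq1$, which implies $\alpha\leq1$, $(1+\xi)^2\gamma\leq C^2$ and $(1+\xi)|\beta|\leq C$.
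\end{proof}

\section{The isospectral problem}\label{secSP}

For a Hamiltonian $H$ and $z\in\C$, let $Y(z,\cdot\,)$ be the solution of the canonical system
\begin{align}\label{eqnCS}
 Y'&=zJHY, & Y(z,0)&=I, & J&=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align}
It is real entire in $z$, with $\det Y=1$ and $Y(z,\xi)=I+z\int_0^\xi JH+\OO(z^2)$ as $z\to0$. Every vector solution $\psi$ of the differential equation satisfies
\begin{align}\label{eqnLagId}
 \bigl(\im\psi_1\overline{\psi_2}\bigr)'=(\im z)\,\psi^\ast H\psi.
\end{align}
In particular, $\im Y_{12}\overline{Y_{22}}\geq0$ when $\im z>0$. The following facts can be found, up to interchanging the two coordinates and normalizing the trace, in~\cite[Chapter~3 and Theorem~5.1]{Rem}; see also~\cite{dB,Win}.

\begin{theorem}\label{thmClassical}
Consider Hamiltonians for which $\alpha$ does not vanish almost everywhere.
\begin{enumerate}[label=(\roman*), ref=(\roman*), leftmargin=*, widest=ii]
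\item\label{itmWeyl} \textup{(Weyl)} For $z\in\C\setminus\R$, the limits
\begin{align}\label{eqnWeyl}
 m(z)=-\lim_{\ell\to\infty}\frac{Y_{11}(z,\ell)}{Y_{12}(z,\ell)}=-\lim_{\ell\to\infty}\frac{Y_{21}(z,\ell)}{Y_{22}(z,\ell)}
\end{align}
exist, agree and define a Herglotz--Nevanlinna function.
\item\label{itmdB} \textup{(de Branges)} If $H_1$ and $H_2$ have the same function $m$, then there is an increasing bijection $\eta$ of $[0,\infty)$ such that $\int_0^\xi H_1=\int_0^{\eta(\xi)}H_2$ for all $\xi$.
\end{enumerate}
\end{theorem}

Let us recall how the spectral measure of a pair $(u,\mu)$ in $\CHdom$ is defined. Solutions of~\eqref{eqnISP} are understood as functions in $H^1_\loc(\R)$ that satisfy the equation in the sense of distributions. Since $\omega f=vf+vf'-(vf)'$, the equation is equivalent to
\begin{align*}
 f'&=\Bigl(zv-\frac12\Bigr)f+f^\qd, & df^\qd&=\Bigl(\frac12-zv\Bigr)f^\qd dx-z^2f\,d\nu,
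\end{align*}
where the quasi-derivative $f^\qd$ is taken to be left-continuous. For $z\neq0$, this means that $\theta$ and $\phi$ are solutions if and only if
\begin{align}\label{eqnSysEuler}
 F=\begin{pmatrix}\E^{\frac x2}\theta& z\E^{\frac x2}\phi\\ z^{-1}\E^{-\frac x2}\theta^\qd&\E^{-\frac x2}\phi^\qd\end{pmatrix}\quad\text{satisfies}\quad dF=zJ\,dM\,F.
\end{align}
We normalize $\theta$ and $\phi$ by requiring $F(z,x)\to I$ as $x\to-\infty$. The asymptotics prescribed in~\cite[Theorem~3.1]{EK} imply this condition, so that by the next lemma our solutions are the ones used there. The {\em Weyl--Titchmarsh function} of the pair is $-\lim_{x\to\infty}\theta(z,x)/(z\phi(z,x))$, and its measure is the {\em spectral measure} $\rho$.

\begin{lemma}\label{lemSame}
The normalized solutions exist and are unique. If $H$ represents $(u,\mu)$, then the Weyl--Titchmarsh function of $(u,\mu)$ is the function $m$ in~\eqref{eqnWeyl}.
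\end{lemma}

\begin{proof}
The conditions on $F$ amount to the Volterra equation
\begin{align*}
 F(z,x)=I+z\int_{-\infty}^xJ\,dM(s)F(z,s),
\end{align*}
which has at most one solution by Gronwall's inequality, since $M$ is finite near $-\infty$. Take a representing Hamiltonian and put $F(z,x)=Y(z,\xi_-(x))$. On a level set of $y$ we have $H=\diag(\gamma,0)$ almost everywhere, so the first row of $Y$ is constant there and the second row does not enter $HY$. Hence $HY=H(F\circ y)$ almost everywhere, and~\eqref{eqnRep} shows that $F$ solves the Volterra equation. Finally, $\theta/(z\phi)=F_{11}/F_{12}$.
\end{proof}

Let $\lambda_0\in[0,\infty]$ be the distance from zero to the support of $\rho$.

\begin{proposition}\label{propGap}
If $H$ is admissible, then $\lambda_0>0$, $m(z)=q(0)z+\OO(z^2)$ as $z\to0$ and
\begin{align}\label{eqnGap}
 \frac{1}{4\lambda_0}\leq E(H)\leq\frac{1}{\lambda_0}.
\end{align}
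\end{proposition}

\begin{proof}
Given $C>E(H)$, choose $\varepsilon>0$ such that $(\varepsilon+a)q\leq C^2$. Let $|z|<1/(4C)$ and let $\psi$ be the solution with $\psi(\ell)=(1,0)^\T$. The quotient $r=\psi_2/\psi_1$ satisfies
\begin{align*}
 r'&=-z(\gamma+2\beta r+\alpha r^2), & r(\ell)&=0.
\end{align*}
As long as $|r|\leq C/(\varepsilon+a)$ on $[\xi,\ell]$, we get
\begin{align*}
 |r(\xi)|\leq2|z|\int_\xi^\ell\bigl(\gamma+\alpha|r|^2\bigr)\leq\frac{4C^2|z|}{\varepsilon+a(\xi)}<\frac{C}{\varepsilon+a(\xi)}.
\end{align*}
By continuity, $r$ stays finite and obeys this bound on all of $[0,\ell]$. Now $r(0)$ equals
\begin{align}\label{eqnml}
 m_\ell(z)=-\frac{Y_{21}(z,\ell)}{Y_{22}(z,\ell)}=z\int_0^\ell\gamma+\OO(z^2).
\end{align}
So the functions $m_\ell$ are analytic and uniformly bounded in the disc $|z|<1/(4C)$. By~\eqref{eqnWeyl} and Vitali's theorem, they converge there locally uniformly to an analytic continuation of $m$. This proves the expansion of $m$ and the lower bound in~\eqref{eqnGap}.

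For the upper bound, fix $\xi>0$, put $\psi=Y(z,\xi)(1,m(z))^\T$ and consider
\begin{align*}
 m_+&=\frac{\psi_2}{\psi_1}, & m_-&=-\frac{Y_{22}}{Y_{12}}, & G&=Y_{12}\psi_1
\end{align*}
as functions of $z$, everything being evaluated at $\xi$. From $\det Y=1$ we have $m_++m_-=-1/G$. All three are Herglotz--Nevanlinna functions. For $m_-$ this follows from~\eqref{eqnLagId}. For $m_+$, apply~\eqref{eqnLagId} on $[\xi,\ell]$ to the solution $Y(1,m_\ell)^\T$, whose second component vanishes at $\ell$, and let $\ell\to\infty$. The expansions of $Y$ and $m$ at zero give
\begin{align*}
 m_+(z)&=qz+\OO(z^2), & m_-(z)&=-\frac{1}{az}+\OO(1), & G(z)&=az+\OO(z^2).
\end{align*}
Thus the measure of $m_-$ has mass $1/a$ at zero, and $\im m_-(\I\kappa)\geq1/(a\kappa)$ for $\kappa>0$. Like $m$, the function $G$ is analytic and real on $(-\lambda_0,\lambda_0)$. Its representation~\eqref{eqnHN} therefore yields
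\begin{align*}
 \frac{\im G(\I\kappa)}{\kappa}=c_1+\int_{|\lambda|\geq\lambda_0}\frac{d\tau(\lambda)}{\lambda^2+\kappa^2}\geq\frac{G'(0)}{1+\kappa^2\lambda_0^{-2}}=\frac{a}{1+\kappa^2\lambda_0^{-2}}.
\end{align*}
Consequently,
\begin{align*}
 \im m_+(\I\kappa)\leq\frac{1}{\im G(\I\kappa)}-\frac{1}{a\kappa}\leq\frac{\kappa}{a\lambda_0^2}.
\end{align*}
Dividing by $\kappa$ and letting $\kappa\to0$, we arrive at $aq\leq\lambda_0^{-2}$.
\end{proof}

\begin{corollary}\label{corInj}
A pair in $\CHdom$ is determined by its spectral measure.
\end{corollary}

\begin{proof}
Let $H_1$ and $H_2$ represent two pairs with the same spectral measure. Both Weyl--Titchmarsh functions vanish at zero, so after relabeling we have $m_1(z)=m_2(z)+cz$ with $c\geq0$. Prepending to $H_2$ an interval of length $c$ on which the Hamiltonian is $\diag(1,0)$ multiplies $Y$ on the right by $\bigl(\begin{smallmatrix}1&0\\-cz&1\end{smallmatrix}\bigr)$ and so adds $cz$ to $m_2$. By Theorem~\ref{thmClassical}~\ref{itmdB}, the result is a reparametrization of $H_1$. Since $a_1>0$ on $(0,\infty)$, this forces $c=0$. It remains to note that a reparametrization does not change $y_\#(H\,d\xi)$.
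\end{proof}

\section{The Lagrangian flow}\label{secLag}

We now turn to the system~\eqref{eqnODE}. In matrix form it reads
\begin{align}\label{eqnODEmat}
 H_t&=-N^\T H-HN, & N&=\frac12\begin{pmatrix}0&-a\\ q&0\end{pmatrix}.
\end{align}
Its right-hand side is a bounded quadratic map on $\Ban$. Indeed, its norm is at most $K(H)\|H\|$, where
\begin{align}\label{eqnK}
 K(H)=\sup_{\xi>0}\,\max\biggl\{\frac{|a(\xi)|}{1+\xi},\,(1+\xi)|q(\xi)|\biggr\}\leq\|H\|.
\end{align}

\begin{proposition}\label{propFlow}
For every admissible $H_0\in\Ban$, the system~\eqref{eqnODE} has a solution $H\in C^1(\R;\Ban)$ with $H(0)=H_0$. Each $H(t)$ is admissible, and the corresponding spectral measures satisfy
\begin{align}\label{eqnRho}
 d\rho(\lambda,t)=\E^{-\frac{t}{2\lambda}}d\rho(\lambda,0).
\end{align}
\end{proposition}

\begin{proof}
Picard's theorem provides a solution on a maximal open time interval, which can only have a finite endpoint if $\|H(t)\|$ is unbounded near it. Until the last step, $t$ is restricted to this interval.

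{\em Admissibility.} Fix $\xi$ and solve $g_t=Ng$ with $g(0)=I$. By~\eqref{eqnODEmat}, the matrix $g^\T Hg$ does not depend on $t$, so $H(\xi,t)$ remains non-negative and non-zero. Moreover, $E(H)\leq\|H\|$ and $q(0)\leq\|H\|$. Since $a_t=\int_0^\xi a\beta$ and $q_t=-\int_\xi^\infty q\beta$, the bounds~\eqref{eqnBeta} give
\begin{align}\label{eqnGrowth}
 |a_t|&\leq\sqrt2E(H)\,a, & |q_t|&\leq\sqrt2E(H)\,q.
\end{align}
Hence $a(\,\cdot\,,t)$ is bounded above and below by positive multiples of $a(\,\cdot\,,0)$, locally uniformly in $t$, and $H(t)$ is admissible.

{\em The spectral measure.} Let $A=JH$, $S=\diag(1,-1)$ and $B=\frac{1}{4z}S+N$. Equation~\eqref{eqnODEmat} says that $A_t=[N,A]$, and the definitions of $a$ and $q$ say that $N_\xi=\frac14[A,S]$. Together they give the zero curvature equation $zA_t=B_\xi+z[B,A]$. It follows that
\begin{align}\label{eqnLax}
 Y_t=BY-YB|_{\xi=0},
\end{align}
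because both sides solve $Z_\xi=zAZ+zA_tY$ and vanish at $\xi=0$. At $\xi=\ell$, the second row of~\eqref{eqnLax} is
\begin{align*}
 \partial_tY_{21}&=\frac{q(\ell,t)}{2}Y_{11}-\frac{1}{2z}Y_{21}-\frac{q(0,t)}{2}Y_{22}, & \partial_tY_{22}&=\frac{q(\ell,t)}{2}Y_{12}.
\end{align*}
Since $\det Y=1$, the function $m_\ell$ in~\eqref{eqnml} thus obeys
\begin{align}\label{eqnmlt}
 \partial_tm_\ell=-\frac{m_\ell}{2z}+\frac{q(0,t)}{2}-\frac{q(\ell,t)}{2Y_{22}^2}.
\end{align}
Now take $z=\I\kappa$ with $\kappa>0$. Then~\eqref{eqnCS} and~\eqref{eqnLagId} show that
\begin{align*}
 \partial_\xi|Y_{22}|^2=2\kappa\gamma\,\im Y_{12}\overline{Y_{22}}\geq0.
\end{align*}
So $|Y_{22}|\geq1$, and the last term in~\eqref{eqnmlt} is bounded by $\|H(t)\|/(1+\ell)$. Solving~\eqref{eqnmlt} and letting $\ell\to\infty$, we obtain
\begin{align*}
 m(z,t)=\E^{-\frac{t}{2z}}m(z,0)+\frac12\int_0^t\E^{\frac{s-t}{2z}}q(0,s)\,ds.
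\end{align*}
By analyticity, this holds in the whole upper half-plane. The integral and the factor $\E^{-\frac{t}{2z}}$ are analytic on $\C\setminus\{0\}$ and real on $\R\setminus\{0\}$, so Stieltjes inversion gives~\eqref{eqnRho} away from zero. Near zero, neither measure has any mass by Proposition~\ref{propGap}.

{\em Global existence.} By~\eqref{eqnRho}, the number $\lambda_0$ does not depend on $t$. Proposition~\ref{propGap} then gives $E(H(t))\leq1/\lambda_0$, and~\eqref{eqnGrowth} implies
\begin{align*}
 K(H(t))\leq\E^{\sqrt2|t|/\lambda_0}K(H_0).
\end{align*}
As $\|H_t\|\leq K(H)\|H\|$, Gronwall's inequality keeps $\|H(t)\|$ bounded on bounded time intervals. The solution therefore exists for all times.
\end{proof}

\section{The conservative Camassa--Holm flow}\label{secCCH}

We use the notion of solution from~\cite[Definition~5.3]{EK}.

\begin{definition}\label{defSol}
A continuous curve $t\mapsto(u(\,\cdot\,,t),\mu(\,\cdot\,,t))$ from $\R$ to $\CHdom$ is a {\em global conservative solution} of~\eqref{eqnCH} if all $\varphi\in C_{\mathrm c}^\infty(\R^2)$ satisfy
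\begin{align}
 \label{eqnWeak1}\iint u\varphi_t+\Bigl(\frac{u^2}{2}+P\Bigr)\varphi_x\,dx\,dt&=0,\\
 \label{eqnWeak2}\iint(\varphi_t+u\varphi_x)\,d\mu\,dt&=\iint(u^3-2Pu)\varphi_x\,dx\,dt,
\end{align}
where $P$ is given at each time by the convolution in~\eqref{eqnCH}.
\end{definition}

\begin{theorem}\label{thmMain}
Let $(u_0,\mu_0)$ be a pair in $\CHdom$ with spectral measure $\rho$. For each $t\in\R$, there is exactly one pair $\Phi^t(u_0,\mu_0)$ in $\CHdom$ with spectral measure~\eqref{eqnEvo}. The curve $t\mapsto\Phi^t(u_0,\mu_0)$ is a global conservative solution of~\eqref{eqnCH} with initial data $(u_0,\mu_0)$.
\end{theorem}

\begin{proof}
Represent $(u_0,\mu_0)$ by an admissible $H_0\in\Ban$, let $H(t)$ be the solution from Proposition~\ref{propFlow}, and let $(u(\,\cdot\,,t),\mu(\,\cdot\,,t))$ be the pair that $H(t)$ represents. This pair has spectral measure~\eqref{eqnEvo}, and by Corollary~\ref{corInj} no other pair does. Lemma~\ref{lemEuler} and Proposition~\ref{propGap} show that $u$ and $Q$ are bounded on $\R^2$. Hence so are $\nu([x,x+1),t)$ and $\mu([x,x+1),t)$, and in particular $u_x$ is locally square integrable.

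{\em Continuity.} By~\eqref{eqnuv} and~\eqref{eqnRep},
\begin{align*}
 u(x,t)&=\E^{-x}\int_{\{y(\cdot,t)<x\}}a\beta\,d\xi, & n(x,t)&:=\int_{-\infty}^x\E^{-s}d\nu(s,t)=\int_{\{y(\cdot,t)<x\}}\gamma\,d\xi.
\end{align*}
Let $t_k\to t$. The sets $\{y(\,\cdot\,,t_k)<x\}$ are uniformly bounded, and their indicator functions converge to that of $\{y(\,\cdot\,,t)<x\}$ outside the level set $\{y(\,\cdot\,,t)=x\}$. On this level set $\beta(\,\cdot\,,t)$ vanishes almost everywhere, and it is a single point for all but countably many $x$. By dominated convergence, $u(x,t_k)\to u(x,t)$ for all $x$ and $n(x,t_k)\to n(x,t)$ for almost all $x$. The last integral in~\eqref{eqnEnergy} converges as well. Indeed, its part over $(x_0,x)$ converges because $u$ is bounded. Its part over $(-\infty,x_0)$ is at most $n(x_0,t_k)$ by~\eqref{eqnEnergy}, and the limit $n(x_0,t)$ is arbitrarily small for suitable $x_0$. Now~\eqref{eqnEnergy} yields~\eqref{eqnConv}.

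{\em Two conservation laws.} From~\eqref{eqnODE} and $a_{t\xi}=a\beta$ we read off that
\begin{align}\label{eqnConsLag}
 \beta_t+\Bigl(\frac{aq}{2}\Bigr)_\xi&=0, & (a\gamma)_t+(qa_t)_\xi&=0.
\end{align}
Given $\varphi\in C_{\mathrm c}^\infty(\R^2)$, the function $\varphi(y(\xi,t),t)$ is Lipschitz with compact support in $(0,\infty)\times\R$, in view of~\eqref{eqnGrowth}. We have $y_\xi=\alpha/a$, and $y_t=a_t/a=u\circ y$ by~\eqref{eqnuQ}. Testing a law $f_t+g_\xi=0$ from~\eqref{eqnConsLag} with this function thus gives
\begin{align*}
 \iint(\varphi_t+u\varphi_x)(y,t)\,f+\varphi_x(y,t)\,g\,\frac{\alpha}{a}\;d\xi\,dt=0.
\end{align*}
The map $y$ pushes $\beta\,d\xi$, $a\gamma\,d\xi$ and $\frac{\alpha}{a}d\xi$ forward to $v\,dx$, $\nu$ and $dx$, respectively. Where $\alpha\neq0$, the two fluxes $g$ agree almost everywhere with $\frac12Q\circ y$ and $(uQ)\circ y$, again by~\eqref{eqnuQ}. So in the sense of distributions,
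\begin{align}\label{eqnConsEuler}
 v_t+\Bigl(uv+\frac Q2\Bigr)_x&=0, & \nu_t+(u\nu+uQ)_x&=0.
\end{align}

{\em The equations.} Since $Q-Q_x=\nu$, we have $u^2+\mu=(1-\partial_x)(u^2+Q)$. An integration by parts in the convolution that defines $P$ then shows that
\begin{align}\label{eqnP}
 P(x,t)&=\frac12\int_{-\infty}^x\E^{s-x}(u^2+Q)(s,t)\,ds, & P+P_x&=\frac{u^2+Q}{2}.
\end{align}
In particular, $P$ and $P_x$ are bounded. By~\eqref{eqnP} and~\eqref{eqnConsEuler}, the distribution $R=u_t+(u^2/2+P)_x$ satisfies
\begin{align*}
 R+R_x=v_t+\Bigl(u^2+uu_x+\frac Q2\Bigr)_x=0.
\end{align*}
Therefore the function $s\mapsto R(\varphi(\,\cdot+s,\cdot\,))$ equals its own derivative. It is also bounded on $\R$, because $u$ and $P$ are. Hence it vanishes, which is~\eqref{eqnWeak1}.

It follows that $u_t=-uu_x-P_x$ is locally square integrable, so that the chain rule $(u^2)_t=2uu_t$ is valid. Using $\mu=\nu-(u^2)_x$, then~\eqref{eqnConsEuler} and finally~\eqref{eqnP}, we find
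\begin{align*}
 \mu_t=-(u\nu+uQ+2uu_t)_x=-\bigl(u\mu+u(Q-2P_x)\bigr)_x=-(u\mu+2Pu-u^3)_x.
\end{align*}
This is~\eqref{eqnWeak2}.
\end{proof}

Since $\lambda_0$ is preserved, Proposition~\ref{propGap} also gives the almost conservation law of~\cite{EK}, with the constant $4$ in place of $6\sqrt2$.

\begin{corollary}
For every pair $(u_0,\mu_0)$ in $\CHdom$ and all $t\in\R$,
\begin{align}
 \frac14E(u_0,\mu_0)\leq E(\Phi^t(u_0,\mu_0))\leq4E(u_0,\mu_0).
\end{align}
\end{corollary}

\end{document}
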